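\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rea}{\mathbf{R}}
\newcommand{\inte}{\mathbf{Z}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\probs}{\mathcal{P}}
\newcommand{\tests}{\mathcal{A}}
\newcommand{\intd}[1]{\,\mathrm{d}#1}
\newcommand{\dimh}{\dim_{\mathrm{H}}}
\newcommand{\dimf}{\dim_{\mathrm{F}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Fourier dimension and Piatetski-Shapiro's phenomenon]
{On the Fourier dimension and\\ Piatetski-Shapiro's phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small the Fourier dimension of a compact subset of $\rea^d$
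can be, given that the set carries a non-zero signed measure or distribution
whose Fourier transform is $O(|\xi|^{-s/2})$. The least value is $0$ for
$s \leq d$, it is $2(s - d)$ for $d \leq s \leq 3d/2$, and it is $d$ for larger
$s$. For every $s < d$ we also construct such a distribution on a Helson set
of Hausdorff dimension $s$, so that Piatetski-Shapiro's phenomenon occurs for
power decay. Finally we show that this is impossible for $s = d$, where the set
must carry a probability measure whose Fourier transform tends to zero.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a compact subset of $\rea^d$ and let $\probs(K)$ be the set of Borel
probability measures on $K$. Write
	$$
	\widehat\mu(\xi) = \int e^{-2\pi i \xi \cdot x} \intd{\mu}(x),
	$$
and use the same notation for compactly supported distributions. The Hausdorff
dimension $\dimh K$ is the supremum of those $t < d$ for which some
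$\mu \in \probs(K)$ satisfies
	\begin{equation}	\label{energy}
	\int |\widehat\mu(\xi)|^2 |\xi|^{t - d} \intd{\xi} < \infty.
	\end{equation}
Positivity plays no role here. By a classical theorem of Beurling and Deny
(see \cite{KS, deny}), if $0 < t < d$ and $K$ supports a non-zero
\emph{distribution} that satisfies \eqref{energy}, then $K$ has positive
$t$-capacity and so $\dimh K \geq t$.

Asking for pointwise decay instead of \eqref{energy} leads to the
\emph{Fourier dimension}
	$$
	\dimf K = \sup\left\{ t \in [0, d]; \,
	\widehat\mu(\xi) \lesssim |\xi|^{-t/2} \text{ for some } \mu \in \probs(K) \right\},
	$$
where $\lesssim$ denotes an inequality between absolute values that holds up to
a constant factor. The problem considered in this paper is whether positivity
can be dispensed with here too. That is, suppose that
	\begin{equation}	\label{decay}
	K \text{ supports a distribution } S \neq 0 \text{ with }
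	\widehat S(\xi) \lesssim |\xi|^{-s/2}.
	\end{equation}
Must $K$ carry a probability measure with the same decay, or with some power
decay, or at least one whose Fourier transform tends to $0$? When a set carries
a distribution with some decay but no measure with that decay, one speaks of
\emph{Piatetski-Shapiro's phenomenon}. It is known to occur when decay means
membership in $c_0$ or in $\ell^q$, but the case of power decay appears to have
remained open.

In Section~\ref{sec3} we show that for every $s > 0$,
	\begin{equation}	\label{formula}
	\min\left\{ \dimf K; \, K \text{ satisfies \eqref{decay}} \right\} =
	\begin{cases}
	0		& \text{if } s \leq d, \\
	2(s - d)	& \text{if } d \leq s \leq 3d/2, \\
	d		& \text{if } s \geq 3d/2.
	\end{cases}
	\end{equation}
The minimum is the same if $S$ is required to be a real integrable function. In
particular, allowing signed measures in the definition can change the Fourier
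dimension of a compact set from $0$ to $d$.

The examples are built on an idea of Ekstr\"om, Persson and Schmeling
\cite{EPS}. They observed that a measure that avoids a periodic family of thin
gaps has a large Fourier coefficient, and that such gaps can be opened at a
sparse sequence of scales at an arbitrarily small cost in Lebesgue measure.
Empty gaps obstruct signed and positive measures alike, since the test function
that detects them vanishes on the set. We therefore refill the gaps, using a
function of varying sign whose Fourier transform is almost that of the mass
that was removed. This function is constructed in Section~\ref{sec2}. It lives
on a set where a certain high-frequency trigonometric sum is greater than $1$.
A positive measure then has a large Fourier coefficient whether it avoids the
gaps or not.

A compact set $K$ is a \emph{Helson set} if the total variation of a complex
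measure $\mu$ on $K$ is at most a constant times $\sup |\widehat\mu|$. Such a
set carries no non-zero measure whose Fourier transform tends to $0$
\cite{helson}. In Section~\ref{sec4} we construct, for every $s \in (0, d)$, a
Helson set of Hausdorff dimension $s$ that satisfies \eqref{decay}. In
Section~\ref{sec5} we show that the range of $s$ is optimal, since
\eqref{decay} with $s = d$ implies that $\widehat\mu(\xi) \to 0$ for some
$\mu \in \probs(K)$.

\subsection{Previous work}
Piatetski-Shapiro \cite{PS} found a compact subset of the circle that supports
a non-zero distribution with Fourier coefficients tending to $0$, but no such
measure. K\"orner \cite{korner1} showed that the set can be a Helson set, and
Kaufman \cite{kaufman} gave a simpler proof.

The closest earlier results are those of Lev and Olevskii. For each $q > 2$
they constructed a compact set that supports a non-zero distribution with
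coefficients in $\ell^q$ but no such measure \cite{LO1}. Later they obtained a
Helson set with this property, and used it to disprove Wiener's conjecture on
cyclic vectors \cite{LO2}. See Lev's thesis \cite{lev} for an account of the
subject. Membership in $\ell^q$ gives no pointwise rate of decay, whereas
Theorem~\ref{helsonthm} below, with $d = 1$ and $s > 2/q$, gives back a Helson
set with a distribution in $\ell^q$. Recent papers on uniqueness sets for
$\ell^q$ and weighted $\ell^2$ \cite{LP, BLM} make a different comparison,
between one-sided and two-sided conditions on the coefficients.

Ivashev-Musatov \cite{IM} showed that a null set in the circle can carry a
measure with coefficients $O(|n|^{-1/2})$. The theorem in Section~\ref{sec5}
is thus not a statement about sets of positive measure only.

Several ingredients are borrowed, in addition to the gaps of \cite{EPS}.
Placing a distribution where an average of oscillating functions is biased, and
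cancelling its terms of low order by a moment condition, goes back to
\cite{PS, kaufman, LO1}. The way the Helson property is obtained follows
\cite{kaufman, LO2}. What is added in Section~\ref{sec2} is to take a large
multiple of $\log N$ \emph{random frequencies of the same size $N$}, where
those papers use a lacunary sequence, and to prove that the terms of high order
then exhibit square root cancellation.

\subsection{Some remarks}
The \emph{modified Fourier dimension} of \cite{EPS} is defined using all
probability measures that give positive mass to $K$. The property
$\widehat\mu(\xi) \to 0$ passes to restrictions of $\mu$ (see \cite{lyons}), so
the sets in Section~\ref{sec4} have modified Fourier dimension $0$ as well.

For $d = 1$ these sets can be placed in $(0, 1)$. By Riemann's localisation
principle, there is then for every $\alpha < 1/2$ a non-zero trigonometric
series with coefficients $O(|n|^{-\alpha})$ that converges to $0$ outside a
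Helson set.

The following notation is used throughout. Lebesgue measure is denoted by
$\lambda$, and $B(x, r)$ is a closed ball. We fix an even $C^\infty$-function
$\psi \geq 0$ with integral $1$ and support in $B(0, 1)$, and put
$\psi_\rho(x) = \rho^{-d}\psi(x / \rho)$. Let
	$$
	\| S \|_{(s)} = \sup_\xi \, (1 + |\xi|)^{s/2} |\widehat S(\xi)|.
	$$
If $f \in C_c^\infty$ then $f * \psi_\rho \to f$ as $\rho \to 0$, both in this
norm and in $L^1$. Finally, $\tests(C, N)$ is the class of real functions of
the form
	$$
	X(x) = \sum_n a_n e^{2\pi i \zeta_n \cdot x}, \qquad
	\text{where } \sum_n |a_n| \leq C \text{ and } |\zeta_n| \geq N.
	$$
Such a function satisfies $|X| \leq C$, and for any finite measure $\mu$,
	\begin{equation}	\label{testineq}
	\left| \int X \intd{\mu} \right| \leq C \sup_{|\xi| \geq N} |\widehat\mu(\xi)|.
	\end{equation}

\section{Functions with biased support}	\label{sec2}
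The aim of this section is Proposition~\ref{stepprop}, which provides one step
of the constructions in Section~\ref{sec3} and Section~\ref{sec4}.

Any function of $\sigma \in \{-1, 1\}^M$ has an orthogonal expansion in the
products $\sigma_J = \prod_{j \in J} \sigma_j$. The number of elements of $J$
is called the \emph{order} of $\sigma_J$. The first lemma gives a function that
lives where $\sum_j \sigma_j$ is large and agrees with $1$ up to terms of high
order.

\begin{lemma}	\label{philemma}
There is an absolute constant $C_0 \geq 2$ with the following property. Let
$k \geq 1$, $b \geq 2$ and $\ell \geq 4$ be integers with $\ell$ even, and put
	$$
	M = \ell^2 k, \qquad T = \ell k, \qquad Z = \sigma_1 + \ldots + \sigma_M.
	$$
Then there is a real function $\Phi(z) = \int_\rea e^{iuz} m(u) \intd{u}$ that
vanishes outside $[T, 4T]$, such that $\Phi(Z) - 1$ only has terms of order
greater than $k$ and
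	$$
	\int |m(u)| \intd{u} \leq C_0^k \, bM, \qquad
	\int_{\{|u| > 8b/\ell\}} |m(u)| \intd{u} \leq C_0^k \, M \, 2^{-bk}.
	$$

\begin{proof}
Regard the $\sigma_j$ as independent symmetric signs, and let $C$ denote
absolute constants. Put $r = bk$. Let $W$ be the convolution of the indicator
function of $[3T/2, 7T/2]$ with $r$ copies of the uniform probability density
on $[-T/(2r), T/(2r)]$. Then $0 \leq W \leq 1$, with $W = 1$ on $[2T, 3T]$ and
$W = 0$ outside $[T, 4T]$.

The points $z_n = 2T + n\ell$, $0 \leq n \leq k$, are even integers in
$[2T, 3T]$. The usual entropy bound for binomial coefficients gives
	$$
	\pr(Z = z_n) \geq \frac{e^{-z_n^2 / M}}{M + 1} \geq \frac{e^{-9k}}{M + 1}.
	$$
Thus $\ex\, P(Z)Q(Z)W(Z)$ is an inner product on the real polynomials of degree
at most $k$, and there is one such polynomial $P$ for which
	\begin{equation}	\label{moments}
	\ex\, P(Z)W(Z)Q(Z) = \ex\, Q(Z) \qquad \text{whenever } \deg Q \leq k.
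	\end{equation}
Let $\Phi = PW$. Then $\ex\,\Phi(Z) = 1$. For $1 \leq a \leq k$, the sum of all
$\sigma_J$ of order $a$ has mean $0$, and by Newton's identities it is a
polynomial of degree $a$ in $Z$. Since $\ex\,\Phi(Z)\sigma_J$ only depends on
the order of $\sigma_J$, it follows from \eqref{moments} that $\Phi(Z) - 1$ has
no terms of order at most $k$.

To estimate $P$, let $D = \max_n |P(z_n)|$. Lagrange interpolation gives, for
complex $z$,
	\begin{equation}	\label{lagrange}
	|P(z)| \leq D \sum_{n = 0}^k \frac{(|z| + 3T)^k}{\ell^k \, n! \, (k - n)!}
	\leq D (2e)^k \left( 3 + \frac{|z|}{T} \right)^k
	\leq D (6e)^k e^{|z| / \ell}.
	\end{equation}
Now $\ex\, e^{|Z| / \ell} \leq 2e^{M / (2\ell^2)} = 2e^{k/2}$, so
\eqref{moments} with $Q = P$ shows that
	$$
	\frac{D^2 e^{-9k}}{M + 1} \leq \ex\, P(Z)^2 W(Z) = \ex\, P(Z) \leq C^k D.
	$$
Hence $D \leq C^k M$. By \eqref{lagrange} and Cauchy's estimate on the circle
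$|z| = T$,
	$$
	P(z) = \sum_{a = 0}^k c_a (z / T)^a \qquad \text{with } |c_a| \leq C^k M.
	$$

Next consider the entire function
	$$
	V(\zeta) = \frac{1}{2\pi} \int W(z) e^{-i\zeta z} \intd{z}
	= \frac{1}{2\pi} \left( \frac{\sin(\ell\zeta / (2b))}{\ell\zeta / (2b)} \right)^r
	\int_{3T/2}^{7T/2} e^{-i\zeta z} \intd{z}.
	$$
For $|\im \zeta| \leq 1/\ell$ it satisfies
$|V(\zeta)| \leq T e^{4k} \min(1, \, 2b / (\ell|\zeta|))^r$. Fourier inversion
gives the required representation of $\Phi$, with
$m = \sum_a c_a (i/T)^a V^{(a)}$. Applying Cauchy's estimate on circles of
radius $1/\ell$ and using that $a! \, \ell^a \leq T^a$, one obtains
	$$
	|m(u)| \leq C^k M T \min\left( 1, \, \frac{4b}{\ell|u|} \right)^r.
	$$
The integral of the right side is at most $16r \, C^k M$, and its integral over
$\{|u| > 8b/\ell\}$ is at most $32 \cdot 2^{-r} C^k M$.
\end{proof}
\end{lemma}

The signs will now be made to depend on a point in $\rea^d$. Fix
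$\varepsilon \in (0, 1/2]$ and put $\kappa = \varepsilon / (2\log C_0)$. Choose
in turn an integer $p$, an integer $b \geq 2$ and an even integer $\ell \geq 4$
such that
	\begin{equation}	\label{parameters}
	\begin{gathered}
	2p\varepsilon > d(d + 3), \qquad b\kappa \log 2 \geq 2p(d + 1), \\
	\frac{2048 \, e p^2 b^3}{\ell} \leq 2^{-b}, \qquad \ell\kappa \geq 32d.
	\end{gathered}
	\end{equation}
These numbers only depend on $\varepsilon$ and $d$. For large $N$ let
	$$
	k = \lceil \kappa \log N \rceil, \qquad
	\delta = \frac{\log N}{N}, \qquad
	\rho = \frac{1}{N \log N}, \qquad
	u_0 = \frac{8b}{\ell},
	$$
and take $M$, $T$, $\Phi$ and $m$ from Lemma~\ref{philemma}. If $\nu$ is
$m(u) \intd{u}$ minus the unit mass at $0$, then for large $N$
	\begin{equation}	\label{nubounds}
	\begin{gathered}
	\Phi(z) - 1 = \int e^{iuz} \intd{\nu}(u), \\
	|\nu|(\rea) \leq N^\varepsilon, \qquad
	|\nu|(\{|u| > u_0\}) \leq N^\varepsilon 2^{-bk}.
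	\end{gathered}
	\end{equation}
In particular $|\Phi - 1| \leq N^\varepsilon$.

Let $\omega_1, \ldots, \omega_M, \theta_1, \ldots, \theta_M$ be independent,
where each $\theta_j$ is uniform on $[0, 1]$ and each $\omega_j / N$ has a
fixed smooth density supported in $\{\omega \in \rea^d; \, 1 \leq |\omega| \leq 2\}$.
Let $\sigma(t)$ be $1$ if $\cos 2\pi t \geq 0$ and $-1$ otherwise, and define
	$$
	\sigma_j(x) = \sigma(\omega_j \cdot x + \theta_j), \qquad
	Z(x) = \sum_{j = 1}^M \sigma_j(x).
	$$
For each fixed $x$, the $\sigma_j(x)$ are independent symmetric signs.

\begin{lemma}	\label{corrlemma}
The following holds for all large $N$. If $x_1, \ldots, x_{2p} \in \rea^d$ and
one of these points is at distance at least $\delta$ from all the others, then
for any $h_1, \ldots, h_{2p} \in \{-1, 1\}$,
	$$
	\left| \ex \prod_{n = 1}^{2p} \big( \Phi(h_n Z(x_n)) - 1 \big) \right|
	\leq N^{-2dp}.
	$$

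\begin{proof}
Suppose that $x_1$ is the isolated point. Averaging first over $\theta_1$ shows
that for $n \geq 2$,
	$$
	\ex\, \sigma_1(x_1)\sigma_1(x_n) =
	\sum_{a \neq 0} |\widehat\sigma(a)|^2 \,
	\ex\, e^{2\pi i a \omega_1 \cdot (x_1 - x_n)}
	\lesssim \frac{1}{N\delta}.
	$$
For large $N$ this is at most $u_0$ in absolute value.

Let $\Pi$ be the orthogonal projection onto the terms of order greater than $k$
in the signs $\sigma_j(x_1)$. It does not change the first factor in the
product. By \eqref{nubounds}, the expectation in the statement is therefore the
integral of $I(h_1u_1, \ldots, h_{2p}u_{2p})$ with respect to
$\nu \times \ldots \times \nu$, where
	$$
	I(u_1, \ldots, u_{2p}) =
	\ex \left( \Pi\big( e^{iu_1 Z(x_1)} \big) \prod_{n = 2}^{2p} e^{iu_n Z(x_n)} \right).
	$$
Since $\Pi$ is a contraction in $L^2$ one has $|I| \leq 1$. The complement of
the cube $[-u_0, u_0]^{2p}$ thus contributes at most
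$2p N^{2p\varepsilon} 2^{-bk}$.

Suppose that $|u_n| \leq u_0$ for all $n$. From the identity
$e^{iu_1 Z(x_1)} = \prod_j (\cos u_1 + i\sigma_j(x_1)\sin u_1)$ and
independence in $j$,
	$$
	I = \sum_{a > k} \binom{M}{a} \alpha^a \beta^{M - a},
	$$
where
	$$
	\alpha = i \sin u_1 \cdot \ex\, \sigma_1(x_1) H, \qquad
	\beta = \cos u_1 \cdot \ex\, H, \qquad
	H = \exp\Big( i \sum_{n \geq 2} u_n \sigma_1(x_n) \Big).
	$$
Clearly $|\beta| \leq 1$. The variable $H$ differs from
$1 + i\sum_{n \geq 2} u_n \sigma_1(x_n)$ by at most $2p^2u_0^2$, and
$\sigma_1(x_1)$ has mean $0$, so
	$$
	|\alpha| \leq u_0 \left( 2p u_0^2 + 2p^2 u_0^2 \right) \leq 4p^2 u_0^3.
	$$
Hence $eM|\alpha| / k \leq 2048 \, ep^2b^3 / \ell \leq 2^{-b}$, and
	$$
	|I| \leq \sum_{a > k} \left( \frac{eM|\alpha|}{a} \right)^a
	\leq \sum_{a > k} 2^{-ba} \leq 2^{-bk}.
	$$
The expectation is thus at most $(2p + 1) N^{2p\varepsilon} 2^{-bk}$ in
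absolute value. This proves the lemma, since $2^{-bk} \leq N^{-2p(d + 1)}$ by
\eqref{parameters}.
\end{proof}
\end{lemma}

The function $Z$ is discontinuous, but it can be approximated well enough by an
absolutely convergent trigonometric sum.

\begin{lemma}	\label{smoothlemma}
There is a constant $C_\varepsilon$, depending only on $\varepsilon$ and $d$,
such that the following holds for any compact $F \subset \rea^d$. With
probability tending to $1$ as $N \to \infty$, there is some
$X \in \tests(C_\varepsilon, N)$ such that
	$$
	\left| X(y) - \frac{4Z(x)}{T} \right| \leq 2
	\qquad \text{whenever } x \in F \text{ and } |x - y| \leq \rho.
	$$

\begin{proof}
By mollifying $\sigma$ one finds smooth $1$-periodic real functions $\tau$ and
$\chi$, depending only on $\ell$, such that
	$$
	\int_0^1 \tau \intd{t} = 0, \qquad
	|\sigma - \tau| \leq \chi \leq 2, \qquad
	\int_0^1 \chi \intd{t} \leq \frac{1}{16\ell}.
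	$$
Let
	$$
	Y(x) = \sum_{j = 1}^M \tau(\omega_j \cdot x + \theta_j), \qquad
	E(x) = \sum_{j = 1}^M \chi(\omega_j \cdot x + \theta_j).
	$$
Then $|Y - Z| \leq E$, and $X = 4Y/T$ lies in $\tests(C_\varepsilon, N)$ with
$C_\varepsilon = 4\ell \sum_a |\widehat\tau(a)|$.

Since $e^{\chi/2} \leq 1 + \chi$, one has $\ex\, e^{E(x)/2} \leq e^{T/16}$ for
each $x$, and so
	$$
	\pr\big( E(x) \geq T/4 \big) \leq e^{-T/16} \leq N^{-2d}.
	$$
With probability tending to $1$ it follows that $E < T/4$ on a $\rho$-dense
subset of $F$ with $O(\rho^{-d})$ elements. The functions $Y$ and $E$ have
Lipschitz constants $O(MN)$, so over a distance $\rho$ they change by
$O(M / \log N) = O(1)$. As $T \to \infty$, this gives $|Y(y) - Z(x)| \leq T/2$
for all $x$ and $y$ as in the statement.
\end{proof}
\end{lemma}

\begin{proposition}	\label{stepprop}
Let $\varepsilon \in (0, 1/2]$, let $s, \gamma > 0$ and let
$f \in C_c^\infty(\rea^d)$ be real. The following holds for all large enough
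$N$. Let $h \colon \rea^d \to \{-1, 0, 1\}$ be any Borel function and put
	$$
	\eta = N^{-d} + \lambda\big( \supp f \cap \{ h \neq 0 \} \big).
	$$
Then there are a real $g \in C_c^\infty(\rea^d)$ and an
$X \in \tests(C_\varepsilon, N)$ such that
\begin{enumerate}[i)]
\item
$\supp g$ lies in the $1/N$-neighbourhood of $\supp f$,

\item
$\| g - f \|_{(s)} \leq \gamma + \eta^{1/2} N^{(s - d)/2 + 4\varepsilon}$ and
$\| g - f \|_{L^1} \leq \gamma + \eta N^{2\varepsilon}$,

\item
$h(y)X(y) \geq 2$ for every $y \in \supp g$ such that $h$ is constant and
non-zero on $B(y, 1/N)$.
\end{enumerate}

\begin{proof}
The implied constants in this proof do not depend on $N$ or $h$. Let
$U = \supp f \cap \{h \neq 0\}$, and define
	$$
	v(x) =
	\begin{cases}
	f(x) \big( \Phi(h(x)Z(x)) - 1 \big)	& \text{if } x \in U, \\
	0					& \text{otherwise,}
	\end{cases}
	\qquad\quad
	g = (f + v) * \psi_\rho.
	$$
Then \emph{i)} is clear. For large $N$ the function $f * \psi_\rho - f$ has
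norm at most $\gamma$ in both senses, and the second part of \emph{ii)} follows
since $v \lesssim N^\varepsilon$.

To prove the first part of \emph{ii)}, note that for any $\xi$,
	$$
	\ex\, |\widehat v(\xi)|^{2p} \lesssim
	\int_{U^{2p}} \left| \ex \prod_{n = 1}^{2p}
	\big( \Phi(h(x_n)Z(x_n)) - 1 \big) \right| \intd{x_1} \ldots \intd{x_{2p}}.
	$$
The tuples to which Lemma~\ref{corrlemma} applies contribute
$\lesssim N^{-2dp} \leq (\eta N^{-d})^p$. For any other tuple, the graph that
joins points at distance less than $\delta$ has no isolated vertex, so it has
$c \leq p$ components. All points of a component lie within distance $2p\delta$
of each other. The set of these tuples therefore has measure
	$$
	\lesssim \max_{1 \leq c \leq p} \lambda(U)^c \delta^{d(2p - c)}
	\leq \big( \max(\lambda(U), \delta^d) \, \delta^d \big)^p
	\leq (\eta N^{-d})^p (\log N)^{2dp},
	$$
and on it the integrand is at most $N^{2p\varepsilon}$. Thus
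	$$
	\ex\, |\widehat v(\xi)|^{2p} \lesssim
	\left( \eta^{1/2} N^{-d/2 + 2\varepsilon} \right)^{2p},
	$$
and by Markov's inequality
	$$
	\pr\left( |\widehat v(\xi)| > \eta^{1/2} N^{-d/2 + 3\varepsilon} \right)
	\lesssim N^{-2p\varepsilon}.
	$$

The ball $B(0, N^2)$ has an $N^{-d - 1}$-dense subset with $O(N^{d(d + 3)})$
elements, and $\widehat v$ has Lipschitz constant $O(N^\varepsilon)$. By the
choice of $p$, the bound
	$$
	|\widehat v(\xi)| \leq 2\eta^{1/2} N^{-d/2 + 3\varepsilon}
	\qquad \text{for all } |\xi| \leq N^2
	$$
holds with probability tending to $1$. For these $\xi$ use that
$(1 + |\xi|)^{s/2} \widehat\psi(\rho\xi) \lesssim \rho^{-s/2}$. For
$|\xi| > N^2$ use that $\widehat v(\xi) \lesssim N^\varepsilon$, that
$\rho|\xi| \geq |\xi|^{1/3}$ and that $\widehat\psi$ decays faster than any
power. This gives
	$$
	\| v * \psi_\rho \|_{(s)} \lesssim
	\eta^{1/2} N^{-d/2 + 3\varepsilon} (N \log N)^{s/2} + N^{-d},
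	$$
which implies the first part of \emph{ii)} for large $N$.

Fix an outcome for which this holds together with the conclusion of
Lemma~\ref{smoothlemma} for $F = \supp f$. Suppose that $g(y) \neq 0$ and that
$h$ is constant and non-zero on $B(y, \rho)$. On this ball
$f + v = f \cdot \Phi(h(y)Z)$, so the ball contains some $x \in \supp f$ with
$h(y)Z(x) \geq T$. Hence $h(y)X(y) \geq 2$. Since $\rho < 1/N$ and $X$ is
continuous, \emph{iii)} follows.
\end{proof}
\end{proposition}

\section{The Fourier dimension of the support}	\label{sec3}
This section contains the proof of \eqref{formula}. Condition \eqref{decay}
becomes stronger as $s$ increases, and a ball satisfies it for every $s$, so it
is enough to consider $d \leq s \leq 3d/2$. The lower bound comes from
squaring.

\begin{proposition}	\label{squareprop}
If $K$ satisfies \eqref{decay} with $d \leq s \leq 3d/2$, then
	$$
	\dimf K \geq 2(s - d).
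	$$

\begin{proof}
Assume that $s > d$. Then $S$ is an $L^2$-function $f$, and $|f|^2 \intd{x}$ is
a finite non-zero positive measure on $K$. Its Fourier transform is
	$$
	\int \widehat f(\xi + \zeta) \overline{\widehat f(\zeta)} \intd{\zeta}
	\lesssim \int |\xi + \zeta|^{-s/2} |\zeta|^{-s/2} \intd{\zeta}
	= \text{const.} \cdot |\xi|^{d - s},
	$$
where the constant is finite because $d < s < 2d$.
\end{proof}
\end{proposition}

The next theorem says that no other choice of measure does better in general.
The test function $\varphi$ in the proof plays the role of the periodic pulse
in the gap lemma of \cite[Section~2]{EPS}.

\begin{theorem}	\label{gapthm}
Let $d \leq s \leq 3d/2$. There are a compact set $K \subset \rea^d$ and a real
integrable function $f \neq 0$ vanishing outside $K$, such that
	$$
	\widehat f(\xi) \lesssim |\xi|^{-s/2}
	\qquad \text{and} \qquad
	\dimf K = 2(s - d).
	$$

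\begin{proof}
We construct real functions $f_j \in C_c^\infty$ and bounded open sets $U_j$
with $\supp f_j \subset U_j$ and $\overline{U_j} \subset U_{j - 1}$. Let
$f_0 = \psi$ and let $U_0$ be an open ball that contains its support.

Suppose that $f_{j - 1}$ and $U_{j - 1}$ have been chosen. With $N = N_j \geq j$
to be specified, put
	$$
	\varepsilon = \frac{1}{40j}, \qquad
	a = s - d + 10\varepsilon, \qquad
	R = N^{1 - \varepsilon}, \qquad
	q = R N^{-a/d}.
	$$
Note that $0 < a \leq 3d/4$, so that $1 \leq q \leq R$. The gaps of step $j$,
and their central parts, are
	$$
	G_j = \bigcup_{z \in q^{-1}\inte^d} B(z, 2/R), \qquad
	G_j' = \bigcup_{z \in q^{-1}\inte^d} B(z, 1/R).
	$$
Apply Proposition~\ref{stepprop} to $f_{j - 1}$, with $\gamma = 4^{-j - 1}$ and
with $h$ the indicator function of $G_j$. Call the resulting functions $f_j$
and $X_j$. Here $\eta \lesssim (q/R)^d = N^{-a}$, so that
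	$$
	\eta^{1/2} N^{(s - d)/2 + 4\varepsilon} + \eta N^{2\varepsilon}
	\lesssim N^{-\varepsilon}.
	$$
Choose $N$ so large that $\supp f_j \subset U_{j - 1}$, that
	\begin{equation}	\label{close}
	\| f_j - f_{j - 1} \|_{(s)} \leq 4^{-j}, \qquad
	\| f_j - f_{j - 1} \|_{L^1} \leq 4^{-j},
	\end{equation}
and that
	\begin{equation}	\label{tail}
	C_\varepsilon \leq N^\varepsilon, \qquad
	\sum_{n \in \inte^d, \, |qn| > N/2} |\widehat\psi(qn/R)| \leq N^{-1}.
	\end{equation}
The last condition can be met since $N/R = N^\varepsilon$ and $\widehat\psi$
decays faster than any power. By \emph{iii)} of Proposition~\ref{stepprop},
$X_j \geq 2$ on $G_j' \cap \supp f_j$. Since $G_j'$ is closed, the
neighbourhood $U_j$ of $\supp f_j$ can be chosen so that
$\overline{U_j} \subset U_{j - 1}$ and $X_j \geq 1$ on
$G_j' \cap \overline{U_j}$.

Let $K = \bigcap_j \overline{U_j}$. By \eqref{close} the functions $f_j$
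converge in $L^1$ to a function $f$ that vanishes almost everywhere outside
$K$, with $\| f \|_{(s)} < \infty$ and $\widehat f(0) \geq 2/3$. In view of
Proposition~\ref{squareprop}, it remains to show that $\dimf K \leq 2(s - d)$.

Suppose that some $\mu \in \probs(K)$ satisfies
$\widehat\mu(\xi) \lesssim |\xi|^{-t/2}$, where $2(s - d) < t \leq d$. With the
parameters of step $j$, let
	$$
	\varphi(x) = q^{-d} \sum_{z \in q^{-1}\inte^d} \psi_{1/R}(x - z)
	= \sum_{n \in \inte^d} \widehat\psi(qn/R) \, e^{2\pi i qn \cdot x},
	$$
where the second equality is Poisson's formula. This function is non-negative
and vanishes outside $G_j'$. Since $\mu$ is positive, it follows that
	\begin{equation}	\label{onesided}
	\int \varphi \intd{\mu} \leq \int \varphi X_j \intd{\mu}.
	\end{equation}
Both sides will be estimated with constants that do not depend on $j$. As
$t/2 < d$ and $q \leq R$,
	$$
	\int \varphi \intd{\mu} - 1 \lesssim
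	\sum_{n \neq 0} |\widehat\psi(qn/R)| \, |qn|^{-t/2}
	\lesssim (R/q)^d R^{-t/2} = N^{a - (1 - \varepsilon)t/2}.
	$$
On the other hand, splitting the sum below at $|qn| = N/2$ and using
\eqref{tail},
	$$
	\left| \int \varphi X_j \intd{\mu} \right| \leq
	C_\varepsilon \sup_{|\zeta| \geq N} \sum_n
	|\widehat\psi(qn/R)| \, |\widehat\mu(qn + \zeta)|
	\lesssim N^{\varepsilon} \left( N^{a - t/2} + N^{-1} \right).
	$$
When $j \to \infty$ one has $N \to \infty$, $\varepsilon \to 0$ and
$a \to s - d < t/2$. Thus the left side of \eqref{onesided} tends to $1$ and
the right side tends to $0$, which is a contradiction.
\end{proof}
\end{theorem}

\section{Distributions on Helson sets}	\label{sec4}
When $s < d$, the estimate for $\| g - f \|_{(s)}$ in
Proposition~\ref{stepprop} is useful even if $\eta$ is not small, and the same
$\varepsilon$ can be used at every step. The control in $L^1$ is then lost, but
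the constant $C_\varepsilon$ stays fixed, and this produces a Helson set.

The following lemma serves to control the Hausdorff dimension. It is a standard
application of random sampling (compare \cite{korner2}).

\begin{lemma}	\label{thinlemma}
Let $0 < s < t$ and $\gamma > 0$, and let $g \in C_c^\infty(\rea^d)$ be real and
supported in an open set $V$. Then there is a real $f \in C_c^\infty(V)$ such
that $\| f - g \|_{(s)} \leq \gamma$ and $\supp f$ is covered by finitely many
open balls whose radii satisfy $\sum_n r_n^t \leq \gamma$.

\begin{proof}
Assume that $g \neq 0$. For large $R$ let $L = \lceil R^s \log^2 R \rceil$,
choose independent points $x_1, \ldots, x_L$ with density $|g| / \|g\|_{L^1}$,
and put
	$$
	\nu = \frac{\|g\|_{L^1}}{L} \sum_{n = 1}^L \sign(g(x_n)) \, \delta_{x_n}.
	$$
Then $\ex\, \widehat\nu = \widehat g$, and $\widehat\nu - \widehat g$ is bounded
and Lipschitz uniformly in $R$. Hoeffding's inequality, applied on a
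$1/L$-dense subset of $B(0, R^2)$, gives an outcome for which
	$$
	\widehat\nu(\xi) - \widehat g(\xi) \lesssim \sqrt{\frac{\log R}{L}}
	\qquad \text{for } |\xi| \leq R^2.
	$$
Let $f = \nu * \psi_{1/R}$. By the rapid decay of $\widehat\psi$,
	$$
	\| f - g * \psi_{1/R} \|_{(s)} \lesssim
	R^{s/2} \sqrt{\frac{\log R}{L}} + \frac{1}{R} \to 0
	\qquad \text{as } R \to \infty.
	$$
The support of $f$ is covered by $L$ open balls of radius $2/R$ with centres in
$\supp g$, and $L R^{-t} \to 0$.
\end{proof}
\end{lemma}

\begin{theorem}	\label{helsonthm}
Let $0 < s < d$. There is a compact set $K \subset \rea^d$ with $\dimh K = s$
that supports a distribution $S \neq 0$ with
$\widehat S(\xi) \lesssim |\xi|^{-s/2}$, and there is a constant $c > 0$ such
that
	\begin{equation}	\label{helsonineq}
	\limsup_{|\xi| \to \infty} |\widehat\mu(\xi)| \geq c \, |\mu|(K)
	\end{equation}
for every complex measure $\mu$ on $K$. In particular $K$ is a Helson set.

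\begin{proof}
Fix $\varepsilon \in (0, 1/2]$ with $4\varepsilon < (d - s)/2$, and write
$C = C_\varepsilon$. Consider the pairs of disjoint non-empty sets that are
finite unions of closed dyadic cubes, and let $(E_j^+, E_j^-)$ be a sequence in
which each such pair occurs infinitely often. Start with $f_0$ and $U_0$ as in
the proof of Theorem~\ref{gapthm}.

At step $j$, let $h$ be $1$ at the points that are closer to $E_j^+$ than to
$E_j^-$, and $-1$ elsewhere. Apply Proposition~\ref{stepprop} to $f_{j - 1}$
with a large $N_j \geq j$. Since $\eta$ stays bounded as $N_j$ grows, this
gives a function $g_j$ supported in $U_{j - 1}$ and an
$X_j \in \tests(C, N_j)$ such that
	$$
	\| g_j - f_{j - 1} \|_{(s)} \leq 4^{-j}, \qquad
	\pm X_j \geq 2 \text{ on } E_j^\pm \cap \supp g_j.
	$$
Let $V_j \subset U_{j - 1}$ be an open neighbourhood of $\supp g_j$ such that
$\pm X_j \geq 1$ on $E_j^\pm \cap V_j$. By Lemma~\ref{thinlemma} there is a
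real $f_j \in C_c^\infty(V_j)$ with $\| f_j - g_j \|_{(s)} \leq 4^{-j}$, whose
support is covered by open balls with $\sum_n r_n^{s + 1/j} \leq 4^{-j}$. Let
$U_j$ be an open neighbourhood of $\supp f_j$ whose closure lies in $V_j$ and
in the union of these balls.

The functions $f_j$ converge as tempered distributions to some $S$ with
$\| S \|_{(s)} < \infty$ and $\widehat S(0) \geq 1/3$. It is supported in
$K = \bigcap_j \overline{U_j}$. The coverings show that $\dimh K \leq s$. The
opposite inequality follows from the theorem of Beurling and Deny quoted in the
introduction, since $S$ satisfies \eqref{energy} for all $t \in (0, s)$.

Let $\mu$ be a real measure on $K$ with Jordan decomposition $\mu^+ - \mu^-$,
and let $\gamma > 0$. By inner regularity there are disjoint compact sets that
carry all but $\gamma$ of the masses of $\mu^+$ and $\mu^-$ respectively. For
infinitely many $j$ they are contained in $E_j^+$ and $E_j^-$, and for such $j$
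	$$
	\int X_j \intd{\mu} \geq \mu^+(E_j^+) + \mu^-(E_j^-) - 2C\gamma
	\geq |\mu|(K) - 2(C + 1)\gamma.
	$$
Since $N_j \to \infty$ and $\gamma$ is arbitrary, \eqref{testineq} gives
\eqref{helsonineq} with $c = 1/C$. If $\mu$ is complex, then the Fourier
transforms of its real and imaginary parts are bounded by
$\max(|\widehat\mu(\xi)|, |\widehat\mu(-\xi)|)$, so \eqref{helsonineq} holds
with $c = 1/(2C)$.
\end{proof}
\end{theorem}

\section{The case $s = d$}	\label{sec5}
By Theorem~\ref{gapthm}, condition \eqref{decay} with $s = d$ does not force any
probability measure on $K$ to have power decay. It is shown here that it does
force some decay, so that Theorem~\ref{helsonthm} cannot be extended to
$s = d$. The measure is the law of a random walk that is steered by the
smoothings of $S$. This is in the spirit of Kahane's use of a stopped random
walk to construct smooth singular measures \cite{kahane}.

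\begin{theorem}	\label{endpointthm}
Let $K \subset \rea^d$ be a compact set that supports a distribution $S \neq 0$
with $\widehat S(\xi) \lesssim |\xi|^{-d/2}$. Then there is some
$\mu \in \probs(K)$ such that
	$$
	\lim_{|\xi| \to \infty} \widehat\mu(\xi) = 0.
	$$

\begin{proof}
If $\lambda(K) > 0$ then normalised Lebesgue measure on $K$ will do, so assume
that $\lambda(K) = 0$. Let $Q_j = \psi_{2^{-j}}$. The infinite convolution
$\Psi = Q_0 * Q_1 * \ldots$ is a smooth probability density supported in
$B(0, 2)$. Define $F_j$ for $j \geq 0$ by
	$$
	\widehat{F_j}(\xi) = \widehat S(\xi) \widehat\Psi(2^{-j}\xi).
	$$
Then $F_j$ is smooth, $F_j = Q_j * F_{j + 1}$, and $F_j$ is supported in the
closed $2^{1 - j}$-neighbourhood $K_j$ of $K$. Since $\widehat S$ and
$\widehat\Psi$ are real analytic and not identically $0$, one has $F_0 \neq 0$.
Normalise $S$ so that $\| F_0 \|_{L^1} = 1$.

The first step is to show that the numbers
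	$$
	e_j = \iint Q_j(x - y) \, |F_{j + 1}(y) - F_j(x)| \intd{y} \intd{x}
	$$
tend to $0$. The integrand vanishes unless $x \in K_j$, so by the
Cauchy--Schwarz inequality
	$$
	e_j \leq \lambda(K_j)^{1/2} \sup_{|z| \leq 2^{-j}}
	\| F_{j + 1}(\, \cdot + z) - F_j \|_{L^2}.
	$$
The function inside the norm has Fourier transform
	$$
	\widehat S(\xi) \widehat\Psi(2^{-j - 1}\xi)
	\left( e^{2\pi i \xi \cdot z} - \widehat\psi(2^{-j}\xi) \right)
	\lesssim |\xi|^{-d/2} \cdot 2^{-j}|\xi| \cdot |\widehat\Psi(2^{-j - 1}\xi)|.
	$$
The $L^2$-norm of the right side is finite, and a change of variables shows
that it does not depend on $j$. Since $\lambda(K_j) \to 0$, it follows that
$e_j \to 0$.

Next let $A_j = Q_j * |F_{j + 1}|$, and note that $A_j \geq |F_j|$. Define a
Markov chain $(x_j)$ by letting $x_0$ have density $|F_0|$ and letting
$x_{j + 1}$, given that $x_j = x$, have density
	$$
	p_j(x, y) = \frac{Q_j(x - y) \, |F_{j + 1}(y)|}{A_j(x)}.
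	$$
If the density $m_j$ of $x_j$ is at most $|F_j|$, then $A_j(x_j) > 0$ almost
surely and
	$$
	m_{j + 1}(y) = \int m_j(x) p_j(x, y) \intd{x} \leq |F_{j + 1}(y)|.
	$$
By induction the chain is well defined and $m_j \leq |F_j|$ for all $j$. Almost
surely $x_j \in K_j$ and $|x_{j + 1} - x_j| \leq 2^{-j}$, so $x_j$ converges to
a point of $K$. Let $\mu \in \probs(K)$ be the law of the limit.

The steps of the chain are close to those of the unsteered walk. Indeed, using
that $m_j \leq A_j$,
	\begin{align*}
	\| m_{j + 1} - Q_j * m_j \|_{L^1}
	&\leq \iint Q_j(x - y) \, \big| |F_{j + 1}(y)| - A_j(x) \big| \intd{y} \intd{x} \\
	&\leq e_j + \int \big( A_j(x) - |F_j(x)| \big) \intd{x} \leq 2e_j.
	\end{align*}
Thus for all $\xi$,
	$$
	|\widehat{m_{j + 1}}(\xi)| \leq
	|\widehat\psi(2^{-j}\xi)| \, |\widehat{m_j}(\xi)| + 2e_j.
	$$
Fix $L \geq 1$ and suppose that $2^n \leq |\xi| < 2^{n + 1}$ with $n \geq L$.
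Iterating the last inequality from $j = n - L$ to $j = n + L - 1$ gives
	$$
	|\widehat{m_{n + L}}(\xi)| \leq
	|\widehat\psi(2^{L - n}\xi)| + 2 \sum_{j = n - L}^{n + L - 1} e_j.
	$$
The limit point lies within distance $2^{1 - n - L}$ of $x_{n + L}$, so
$|\widehat\mu(\xi) - \widehat{m_{n + L}}(\xi)| \leq 8\pi \cdot 2^{-L}$.
Therefore
	$$
	\limsup_{|\xi| \to \infty} |\widehat\mu(\xi)| \leq
	\sup_{|\zeta| \geq 2^L} |\widehat\psi(\zeta)| + 8\pi \cdot 2^{-L},
	$$
and the right side tends to $0$ as $L \to \infty$.
\end{proof}
\end{theorem}

\end{document}
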